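\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[A short proof of propagation of chaos on the line]{A short proof of propagation of chaos for singular mean field interactions on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman and \"Onnheim established a macroscopic limit for particles on the line, with or without noise, whose pair potential is locally integrable and quasi-convex away from the origin. A short proof of their theorem is given. The main observation is that the free energy of an $N$-particle law is asymptotically bounded from below in terms of the expected positions of the ordered particles. This follows from Jensen's inequality and the maximum entropy property of the exponential distribution. The theorem then reduces to Gronwall's lemma.
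\end{abstract}

\maketitle

\section{Introduction}

Let $w$ and $V$ be functions on $\R$, with $w$ even. They determine the particle system
\begin{equation}\label{eq:sde}
dx_i=-\frac{1}{N-1}\sum_{j\neq i}w'(x_i-x_j)\,dt-V'(x_i)\,dt+\sqrt{\frac{2}{\beta_N}}\,dB_i,\qquad i=1,\dots,N,
\end{equation}
where the $B_i$ are independent Brownian motions and the inverse temperatures $\beta_N\in\,]0,\infty]$ converge to some $\beta\in\,]0,\infty]$. The potential $w$ may be singular at the origin, as are $-\log|x|$ and $|x|^{-s}$ for $0<s<1$. One asks whether the \emph{empirical measure}
\[
\delta_N:=\frac1N\sum_{i=1}^N\delta_{x_i}
\]
follows a deterministic curve $\mu_t$ when $N\to\infty$. As in \cite{BO}, we distinguish three settings:
\begin{enumerate}
\item no noise, and deterministic initial positions with $\delta_N\to\mu_0$;
\item no noise, and independent initial positions with law $\mu_0$;
\item noise, and independent initial positions with law $\mu_0$.
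\end{enumerate}
Berman and \"Onnheim \cite{BO} gave a positive answer in all three settings for a large class of singular potentials. The purpose of this paper is to give a short proof of their theorem.

\subsection{Statement of the main result}

We assume throughout that
\begin{itemize}
\item[(A)] $w\in L^1_{loc}(\R)$, and for some $\lambda\in\R$ the functions $w$ and $V$ are finite and $\lambda$-convex on $]0,\infty[$ and on $\R$, respectively.
\end{itemize}
Here a function is \emph{$\lambda$-convex} if subtracting $\lambda x^2/2$ makes it convex. We set $w(0):=\lim_{x\to0}w(x)\in\,]-\infty,\infty]$. Quasi-convexity in the sense of \cite{BO} is $\lambda$-convexity together with a condition at infinity, which will not be needed.

Put $W(x,y):=w(x-y)+V(x)+V(y)$ and
\[
E(\mu):=\frac12\int_{\R^2}W\,\mu\otimes\mu,\qquad E^{(N)}(x):=\frac1{N-1}\sum_{i<j}W(x_i,x_j).
\]
Let $H$ be the Boltzmann entropy. The \emph{free energy} of a probability measure $\mu$ on $\R$ and the \emph{mean free energy} of a symmetric probability measure $\mu^{(N)}$ on $\R^N$ are
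\[
F(\mu):=E(\mu)+\frac{H(\mu)}{\beta},\qquad
\cF_N(\mu^{(N)}):=\frac1N\int_{\R^N}E^{(N)}\mu^{(N)}+\frac{H(\mu^{(N)})}{N\beta_N}.
\]
The entropy is omitted when the inverse temperature is infinite. Write $W_2$ for the $L^2$-Wasserstein distance on the space $\cP_2$ of probability measures with finite second moments.

We use the definitions of \cite{BO} for both evolutions. The law $\mu^{(N)}_t$ of the system \eqref{eq:sde} is the gradient flow of $\cF_N$ on the symmetric measures in $\cP_2(\R^N)$, for the metric $N^{-1/2}W_2$. The macroscopic evolution $\mu_t$ is the gradient flow of $F$ on $\cP_2(\R)$. Both are understood in the sense of evolution variational inequalities (EVI), recalled in Section~\ref{sub:evi}. For smooth potentials the first flow solves the forward Kolmogorov equation of \eqref{eq:sde} \cite{JKO}.

\begin{thm}\label{thm:main}
Assume \textup{(A)}. Let $\mu_0\in\cP_2(\R)$, and let $\mu_0^{(N)}\in\cP_2(\R^N)$ be symmetric measures such that $\int W_2(\delta_N,\mu_0)^2\,\mu_0^{(N)}\to0$. Then, for every $T>0$,
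\[
\lim_{N\to\infty}\ \sup_{0\le t\le T}\ \int_{\R^N}W_2(\delta_N,\mu_t)^2\,\mu_t^{(N)}=0.
\]
In particular, $\mu_t$ is the macroscopic limit in each of the three settings.
\end{thm}

The integral is the squared Wasserstein distance from the law of $\delta_N$ to the Dirac mass at $\mu_t$. Thus the statement contains the main theorem of \cite{BO}, namely Theorem~1.1 there and its precise form, Theorem~4.8. The initial energy and entropy may be infinite, and the case $\beta_N<\infty=\beta$ is included. The argument is one-dimensional. It does not address the abstract convergence criterion in \cite[Section~3]{BO} or its application to globally quasi-convex potentials in higher dimension.

The proof goes as follows. We order the particles and regard a configuration $X$ as a non-decreasing step function in $L^2(0,1)$. Then we differentiate the squared distance from $\mu_t^{(N)}$ to a slight regularization of $\mu_t^{\otimes N}$. The motion of $\mu_t$ contributes a term which is affine in $X$, and so asymptotically involves only the \emph{mean configuration} $\E X$. Hence it is enough to bound the mean free energy from below in terms of $\E X$. For the energy this is Jensen's inequality. For the entropy it is the fact that, when the expected gaps between neighbours are prescribed, independent exponential gaps are the most disordered.

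\subsection{Comparison with previous results}

\subsubsection{Proofs by gradient flows}
The proof in \cite{BO} lifts the problem to the Wasserstein space over $\cP_2(\R)$. There a relative form of $\Gamma$-convergence is established, by truncating $w$ and invoking the lower bound for the mean entropy that goes back to Robinson and Ruelle \cite{RR}. One then passes to the limit in time-discretized flows and removes the discretization by error estimates uniform in $N$. Carrillo, Delgadino and Pavliotis \cite{CDP} instead pass to the limit in the EVI itself. They treat globally $\lambda$-convex potentials in any dimension, at fixed temperature and with bounded initial mean free energies. Their proof also uses $\Gamma$-convergence on the space of measures on measures, together with a de Finetti type description of limits and a compactness theorem for curves.

These two works are the closest to ours. The proof below uses no measures on measures, mean entropy theorem, truncation of $w$, time discretization or compactness of curves. Its only compactness argument is Helly's selection theorem, at a fixed time. From the theory of gradient flows it takes only the existence theorem that defines the two curves in the statement.

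\subsubsection{Other approaches}
The logarithmic case with quadratic $V$ goes back to \cite{RS,CL}. For logarithmic and Riesz potentials with quadratic $V$ and vanishing noise, Guillin, Le Bris and Monmarch\'e \cite{GLM} obtain rates, uniformly in time, by a coupling and Cauchy sequence argument. The modulated energy and free energy methods \cite{Se,BJW} give rates in any dimension, given a sufficiently regular solution of the limiting equation. McSwiggen and Serfaty \cite{MS} treat noiseless hypersingular Riesz systems on the line with well-prepared data by the Sandier--Serfaty scheme, and sketch the integrable case. None of these results has the generality of Theorem~\ref{thm:main}. On the other hand, we obtain no rate.

\subsubsection{Borrowed ideas}
We take from \cite{BO} the convexity on ordered configurations, the use of product measures as competitors, and the interpolation with the uniform measure that makes the entropy finite. Quantile functions are a standard tool for the limiting flow; see for example \cite{BCDP}. Comparison with $\mu_t^{\otimes N}$ is classical \cite{Sz}, and adding two variational inequalities is the usual proof of contractivity \cite{AGS}. The extremal property of the exponential law is due to Shannon \cite{Sh}, and expressing entropy through spacings is familiar in statistics \cite{Va}. What appears to be new is the reduction to the mean configuration in Section~\ref{sub:lower}.

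\subsection{Outline}
Section~\ref{sec:prel} rewrites the two flows in terms of non-decreasing functions. Section~\ref{sec:proof} contains the lower bound and the proof of the convergence. The three settings are spelled out in Section~\ref{sec:appl}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Set $\theta_N:=1/\beta_N$ and $\theta:=1/\beta$. The norm and scalar product of $L^2:=L^2(0,1)$ are denoted by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\iota(u):=u$. Constants $C$ do not depend on $N$.

The entropy of a probability measure $\mu$ on Euclidean space is $H(\mu):=\int\rho\log\rho\,dx$ if $\mu=\rho\,dx$, and $\infty$ if $\mu$ has no density. We use three standard facts.
\begin{itemize}
\item $H(\mu)\ge\int(\log\gamma)\,\mu$ for any probability density $\gamma$ (Gibbs' inequality).
\item $H$ is lower semi-continuous (lsc) along weakly convergent sequences with bounded second moments.
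\item $H$ is convex along geodesics, and along generalized geodesics, in $\cP_2$ (\cite{Mc}, \cite[Prop.~9.3.9]{AGS}).
\end{itemize}

\subsection{Quantile functions and ordered configurations}
Passing to quantile functions identifies $(\cP_2(\R),W_2)$ isometrically with the closed convex cone $\cK\subset L^2$ of non-decreasing functions. The measure corresponding to $q\in\cK$ is the image of Lebesgue measure under $q$, and geodesics correspond to segments. We write $E(q)$, $H(q)$ and $F(q)$ accordingly. Note that $H(\iota)=0$ and that $E(\iota)$ is finite, by (A).

We identify $x\in\R^N$ with the step function equal to $x_i$ on $](i-1)/N,i/N]$, so that $\|x\|^2=N^{-1}\sum x_i^2$. Then
\[
\Lambda_N:=\{x_1\le\dots\le x_N\}\subset\cK,
\]
and $x\in\Lambda_N$ is the quantile function of its own empirical measure.

Sorting the coordinates identifies the symmetric measures in $\cP_2(\R^N)$ with the measures $P\in\cP_2(\Lambda_N)$. We write $X$ for a random vector with law $P$. The metric $N^{-1/2}W_2$ becomes
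\[
d(P,P')^2=\min\E\|X-X'\|^2,
\]
with the minimum taken over all couplings. Indeed, sorting does not increase distances. Conversely, a coupling on $\Lambda_N$ is symmetrized at no cost by applying the same uniform random permutation to $X$ and $X'$. Sorting multiplies a symmetric density by $N!$, so that
\[
\cF_N(P)=\frac1N\E\,E^{(N)}(X)+\theta_N\cH_N(P),\qquad \cH_N(P):=\frac{H(P)-\log N!}{N}.
\]

Let $U=(U_1\le\dots\le U_N)$ be an ordered sample of $N$ independent uniform points in $]0,1[$. For $f\in L^2$ put $f(U):=(f(U_1),\dots,f(U_N))$. If $q\in\cK$ corresponds to $\mu$, then the law $\Pi_Nq$ of $q(U)$ corresponds to $\mu^{\otimes N}$. Hence
\begin{equation}\label{eq:product}
\cF_N(\Pi_Nq)=E(q)+\theta_NH(q).
\end{equation}

\begin{lem}\label{lem:lln}
The linear map $f\mapsto f(U)$ satisfies $\E\|f(U)\|^2=\|f\|^2$. Moreover, $\E\|f(U)-f\|^2\to0$ as $N\to\infty$, uniformly for $f$ in compact subsets of $L^2$.
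\end{lem}

\begin{proof}
The identity holds because $\sum f(U_i)^2$ is unaffected by the ordering. Since $U_i$ has mean $i/(N+1)$ and variance at most $1/N$, we have $\E\|U-\iota\|^2\le2/N$. This gives the convergence for Lipschitz $f$. Such functions are dense and the operators $f\mapsto f(U)-f$ have norm at most $2$, so the general statement follows.
\end{proof}

\subsection{The convexified free energies}
By (A) there is $a>0$ such that $w(x)+ax^2$ and $V(x)+ax^2$ are convex, lsc and bounded from below on $[0,\infty[$ and $\R$, respectively. Set $\kappa:=6a$. Since $3(x^2+y^2)=(y-x)^2+x^2+y^2+(x+y)^2$, the symmetric function
\[
\Phi(x,y):=W(x,y)+\frac\kappa2(x^2+y^2)
\]
is \emph{convex, lsc and bounded from below on the half-plane} $\{x\le y\}$. Define
\begin{align*}
G(q)&:=F(q)+\frac\kappa2\|q\|^2=\iint_{u<v}\Phi(q(u),q(v))\,du\,dv+\theta H(q),\\
\cG_N(P)&:=\cF_N(P)+\frac\kappa2\E\|X\|^2=\frac1{N(N-1)}\sum_{i<j}\E\,\Phi(X_i,X_j)+\theta_N\cH_N(P).
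\end{align*}
Then $G$ is convex and lsc on $\cK$. Gibbs' inequality with a standard Gaussian, applied to the symmetric measure corresponding to $P$, gives the first of the bounds
\begin{equation}\label{eq:coercive}
\cH_N(P)\ge-C(1+\E\|X\|^2),\qquad \cF_N(P)\ge-C(1+\E\|X\|^2),
\end{equation}
and the second one follows. In the same way, $H(q)$ and $F(q)$ are at least $-C(1+\|q\|^2)$.

\subsection{The EVI gradient flows}\label{sub:evi}
We recall the existence theorem of Ambrosio, Gigli and Savar\'e \cite[Theorems 4.0.4 and 11.2.1]{AGS}.

\begin{thm}\label{thm:ags}
Let $(M,d)$ be a Hilbert space or the Wasserstein space over a Euclidean space. Let $\Psi:M\to\,]-\infty,\infty]$ be lsc, bounded from below by $-C(1+d(\cdot,z_0)^2)$ for some $z_0\in M$, and $(-\kappa)$-convex along segments, respectively along generalized geodesics. Then every point in the closure of $\{\Psi<\infty\}$ is the starting point of a unique continuous curve $(y_t)_{t\ge0}$, locally Lipschitz for $t>0$, such that for every $z$ with $\Psi(z)<\infty$
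\begin{equation}\label{eq:evi}
\frac12\frac{d}{dt}d(y_t,z)^2\le\Psi(z)-\Psi(y_t)+\frac\kappa2d(y_t,z)^2\qquad\text{for a.e. }t>0.
\end{equation}
Moreover, $\Psi(y_t)$ is finite and non-increasing for $t>0$.
\end{thm}

The theorem applies to $F$, extended by $\infty$ to $L^2\setminus\cK$. It also applies to $\cF_N$, extended by $\infty$ to measures not supported in $\Lambda_N$. Indeed, the function $E^{(N)}(x)/N+\kappa\|x\|^2/2$, extended by $\infty$ outside $\Lambda_N$, is convex and lsc on $\R^N$. Thus the energy term is $(-\kappa)$-convex along generalized geodesics \cite[Prop.~9.3.2]{AGS}.

All initial data in $\cK$ and $\cP_2(\Lambda_N)$ are allowed, since compactly supported measures with bounded densities are dense and have finite free energy. We denote the two flows by $q_t$ and $P_t$. Under the isometries above they are $\mu_t$ and $\mu_t^{(N)}$ (compare \cite[Section~4.4]{BO}). If $X_t$ has law $P_t$, the integral in Theorem~\ref{thm:main} equals $\E\|X_t-q_t\|^2$.

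The locally Lipschitz curve $q_t$ in $L^2$ has a derivative $\dot q_t$ for a.e. $t>0$. At such a time, average \eqref{eq:evi} over $[t,t+h]$ and let $h\downarrow0$. Since $F$ is lsc, this gives
\[
\langle\dot q_t,q_t-p\rangle\le F(p)-F(q_t)+\frac\kappa2\|p-q_t\|^2\qquad\text{for all }p\in\cK,
\]
or equivalently
\begin{equation}\label{eq:subgrad}
G(p)\ge G(q_t)+\langle\kappa q_t-\dot q_t,\,p-q_t\rangle\qquad\text{for all }p\in\cK.
\end{equation}

\section{The convergence result}\label{sec:proof}

\subsection{A lower bound in terms of the mean configuration}\label{sub:lower}
Given $P\in\cP_2(\Lambda_N)$, let $m:=\E X\in\Lambda_N$. Let $\ell\in\cK$ be the piecewise affine function taking the value $m_i$ at $(i-1)/(N-1)$, for $i=1,\dots,N$.

\begin{lem}\label{lem:entropy}
There is an absolute constant $C$ such that
\[
\cH_N(P)\ge\frac{N-1}{N}H(\ell)-\frac{C+(\E\|X\|^2)^{1/2}}{\sqrt N}.
\]
\end{lem}

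\begin{proof}
We may assume that $P$ has a density. Put $n:=N-1$. The mean gaps $g_i:=m_{i+1}-m_i$, $i=1,\dots,n$, are then positive, and
\[
\gamma(x):=\frac12e^{-|x_1|}\prod_{i=1}^n\frac1{g_i}\,e^{-(x_{i+1}-x_i)/g_i}
\]
is a probability density on $\Lambda_N$. By Gibbs' inequality,
\[
H(P)\ge\E\log\gamma(X)=-\log2-\E|X_1|-n-\sum_{i=1}^n\log g_i.
\]
The measure corresponding to $\ell$ has density $1/(ng_i)$ on $[m_i,m_{i+1}]$, so $-\sum\log g_i=nH(\ell)+n\log n$. Therefore
\[
N\cH_N(P)\ge nH(\ell)+(n\log n-n-\log N!)-\log2-\E|X_1|.
\]
The bracket is $O(\log N)$ by Stirling's formula, and $\E|X_1|\le(N\E\|X\|^2)^{1/2}$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $q\in\cK$ and $\xi\in L^2$ satisfy $G(p)\ge G(q)+\langle\xi,p-q\rangle$ for all $p\in\cK$. Let $P^N\in\cP_2(\Lambda_N)$ be laws with $\E\|X\|^2$ bounded in $N$, and let $m^N$ be their mean configurations. Then
\[
\liminf_{N\to\infty}\big(\cG_N(P^N)-\langle\xi,m^N-q\rangle\big)\ge G(q).
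\]
\end{prop}

\begin{proof}
Pass to a subsequence realizing the lower limit. The functions $m^N$ are non-decreasing and bounded in $L^2$, hence locally uniformly bounded on $]0,1[$. By Helly's theorem we may assume that they converge a.e., and so also weakly in $L^2$, to some $p\in\cK$. By the hypothesis on $\xi$ it is enough to show that
\begin{equation}\label{eq:liminf}
\liminf\cG_N(P^N)\ge G(p).
\end{equation}

We start with the energy. For $i<j$ the pair $(X_i,X_j)$ lies in the half-plane on which $\Phi$ is convex. Jensen's inequality therefore gives
\[
\frac1{N^2}\sum_{i<j}\E\,\Phi(X_i,X_j)\ge\frac1{N^2}\sum_{i<j}\Phi(m^N_i,m^N_j)
=\iint_{\lceil Nu\rceil<\lceil Nv\rceil}\Phi(m^N(u),m^N(v))\,du\,dv.
\]
Since $\Phi$ is lsc and bounded from below, Fatou's lemma shows that the lower limit is at least $\iint_{u<v}\Phi(p(u),p(v))\,du\,dv$.

We turn to the entropy. If $\theta=0$, then $\liminf\theta_N\cH_N(P^N)\ge0$ by \eqref{eq:coercive}. If $\theta>0$, consider the affine interpolations $\ell^N$ of $m^N$. They satisfy $\|\ell^N\|^2\le2\|m^N\|^2$ and
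\[
m^N(u-1/N)\le\ell^N(u)\le m^N(u+1/N)\qquad\text{for }1/N<u<1-1/N.
\]
Hence $\ell^N\to p$ at every continuity point of $p$. The corresponding measures thus converge weakly, with bounded second moments. Lemma~\ref{lem:entropy} and the lower semi-continuity of $H$ give $\liminf\cH_N(P^N)\ge H(p)$. This proves \eqref{eq:liminf}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
In Steps 1--4 we allow the two flows to have unrelated initial data, with $\E\|X_0\|^2$ bounded in $N$. We assume in these steps that, on the whole interval $[0,T]$, the flow $q_t$ is Lipschitz and $F(q_t)$ is finite and non-increasing. We will show that
\begin{equation}\label{eq:stability}
\limsup_{N\to\infty}\ \sup_{t\le T}\E\|X_t-q_t\|^2\le e^{2\kappa T}\limsup_{N\to\infty}\E\|X_0-q_0\|^2.
\end{equation}
Constants may depend on $T$, on the curve $q_t$ and on the bound for $\E\|X_0\|^2$, but not on $t\in[0,T]$.

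First note that
\begin{equation}\label{eq:moment}
\E\|X_t\|^2\le C.
\end{equation}
Indeed, apply \eqref{eq:evi} with $z=\Pi_N\iota$. By \eqref{eq:product} and \eqref{eq:coercive}, the function $b(t):=d(P_t,\Pi_N\iota)^2$ satisfies $b'\le C(1+b)$, and Gronwall's lemma gives \eqref{eq:moment}.

\medskip
\emph{Step 1: The comparison curve.}
Let $\epsilon_N:=|\theta_N-\theta|+1/N$, which we may assume to be less than $1$, and set
\[
r_t:=(1-\epsilon_N)q_t+\epsilon_N\iota,\qquad R_t:=\Pi_Nr_t,\qquad D_N(t):=d(P_t,R_t)^2.
\]
Since $r_t-\epsilon_N\iota$ is non-decreasing, the measure corresponding to $r_t$ has density at most $1/\epsilon_N$. Hence $-C\le H(r_t)\le\log(1/\epsilon_N)$. The convexity of $G$ gives $F(r_t)\le F(q_t)+C\epsilon_N$. By \eqref{eq:product},
\begin{equation}\label{eq:upper}
\cF_N(R_t)=F(r_t)+(\theta_N-\theta)H(r_t)\le F(q_t)+\eta_N,
\end{equation}
where $\eta_N:=\epsilon_N(C+\log(1/\epsilon_N))\to0$.

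By Lemma~\ref{lem:lln}, the curve $R_t$ is Lipschitz, and $\E\|r_t(U)-q_t\|^2\to0$ uniformly in $t$. So $D_N$ is continuous on $[0,T]$ and locally Lipschitz on $]0,T]$. Moreover, by the triangle inequality and \eqref{eq:moment},
\begin{equation}\label{eq:compare}
\sup_{t\le T}\big|D_N(t)-\E\|X_t-q_t\|^2\big|\to0.
\end{equation}

\medskip
\emph{Step 2: The derivative of $D_N$.}
Fix $t\in\,]0,T[$ at which the curve $q$ and all the functions $D_N$ are differentiable; almost every $t$ qualifies. For small $h>0$ write
\[
D_N(t+h)-D_N(t)=\big[d(P_{t+h},R_{t+h})^2-d(P_t,R_{t+h})^2\big]+\big[d(P_t,R_{t+h})^2-D_N(t)\big].
\]
For the first bracket, integrate \eqref{eq:evi} with $z=R_{t+h}$. By \eqref{eq:upper} and $F(q_{t+h})\le F(q_t)$, this bracket is at most
\[
2\int_t^{t+h}\Big(F(q_t)+\eta_N-\cF_N(P_s)+\frac\kappa2d(P_s,R_{t+h})^2\Big)ds.
\]
For the second bracket, couple $X_t$ with $U$ so that $D_N(t)=\E\|X_t-r_t(U)\|^2$. This is possible because $r_t$ is injective, so that $U$ can be recovered from $r_t(U)$. Since $r_{t+h}(U)$ has law $R_{t+h}$, the second bracket is at most
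\[
\E\|X_t-r_{t+h}(U)\|^2-\E\|X_t-r_t(U)\|^2=2h\,\E\langle\dot r_t(U),r_t(U)-X_t\rangle+o(h),
\]
where we used that $f\mapsto f(U)$ is a linear isometry. Divide by $2h$ and let $h\downarrow0$. As $\cF_N$ is lsc, we obtain
\begin{equation}\label{eq:derivative}
\frac12D_N'(t)\le F(q_t)-\cF_N(P_t)+\frac\kappa2D_N(t)+\E\langle\dot r_t(U),r_t(U)-X_t\rangle+\eta_N.
\end{equation}
By \eqref{eq:coercive}, \eqref{eq:moment} and $\|\dot r_t\|\le C$, the right-hand side is bounded from above uniformly in $N$ and $t$. Thus the measurable functions
\[
S_N:=\max\Big(\frac12D_N'-\kappa D_N,\,0\Big)
\]
are uniformly bounded a.e. on $[0,T]$.

\medskip
\emph{Step 3: $S_N\to0$ almost everywhere.}
Keep $t$ fixed as in Step 2, let $N\to\infty$, and put $m^N:=\E X_t$. By Lemma~\ref{lem:lln}, $r_t(U)\to q_t$ and $\dot r_t(U)=(1-\epsilon_N)\dot q_t(U)\to\dot q_t$ in mean square. These limits are deterministic, so \eqref{eq:moment} gives, whatever the coupling,
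\[
\E\langle\dot r_t(U),r_t(U)-X_t\rangle=-\langle\dot q_t,m^N-q_t\rangle+o(1).
\]
Next, expanding a square and using \eqref{eq:compare},
\begin{align*}
F(q_t)-\cF_N(P_t)&=G(q_t)-\cG_N(P_t)+\frac\kappa2\big(\E\|X_t\|^2-\|q_t\|^2\big)\\
&=G(q_t)-\cG_N(P_t)+\frac\kappa2D_N(t)+\kappa\langle q_t,m^N-q_t\rangle+o(1).
\end{align*}
Inserting both formulas into \eqref{eq:derivative} yields
\[
\frac12D_N'(t)-\kappa D_N(t)\le G(q_t)+\langle\kappa q_t-\dot q_t,\,m^N-q_t\rangle-\cG_N(P_t)+o(1).
\]
By \eqref{eq:subgrad}, Proposition~\ref{prop:lower} applies with $q=q_t$ and $\xi=\kappa q_t-\dot q_t$. It says that the upper limit of the right-hand side is at most $0$. Hence $S_N(t)\to0$.

\medskip
\emph{Step 4: Gronwall's lemma.}
Since $D_N'\le2\kappa D_N+2S_N$ almost everywhere,
\[
\sup_{t\le T}D_N(t)\le e^{2\kappa T}\Big(D_N(0)+2\int_0^TS_N\,dt\Big).
\]
The integral tends to $0$ by dominated convergence. Together with \eqref{eq:compare}, this proves \eqref{eq:stability}.

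\medskip
\emph{Step 5: General initial data.}
Now let $q_0\in\cK$ be arbitrary and assume that $\E\|X_0-q_0\|^2\to0$. For $\tau>0$ the shifted curve $t\mapsto q_{t+\tau}$ is the flow starting at $q_\tau$. By Theorem~\ref{thm:ags} it satisfies the assumptions of Steps 1--4. Applying \eqref{eq:stability} to it and using the triangle inequality, we get
\[
\limsup_{N\to\infty}\ \sup_{t\le T}\big(\E\|X_t-q_t\|^2\big)^{1/2}\le e^{\kappa T}\|q_\tau-q_0\|+\sup_{t\le T}\|q_{t+\tau}-q_t\|.
\]
The right-hand side tends to $0$ with $\tau$, because $q$ is continuous on $[0,\infty[$. \qed

\section{Application to the three settings}\label{sec:appl}

In Setting 1, take $P_0$ to be the Dirac mass at the ordered initial configuration $x(0)$. The hypothesis of Theorem~\ref{thm:main} then says that $\delta_N\to\mu_0$ in $\cP_2(\R)$. Let $x(t)$ be the gradient flow of $E^{(N)}/N$ on $\Lambda_N$, given by Theorem~\ref{thm:ags} in the Hilbert space $(\R^N,\|\cdot\|)$. By convexity and uniqueness, it agrees with a classical solution of \eqref{eq:sde} for as long as the latter exists without collisions. Averaging its variational inequality over $z$ shows that $\delta_{x(t)}$ satisfies \eqref{eq:evi} for $\cF_N$, so that $P_t=\delta_{x(t)}$. The conclusion is therefore that the empirical measure of $x(t)$ converges to $\mu_t$ in $\cP_2(\R)$.

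In Settings 2 and 3 we have $P_0=\Pi_Nq_0$, and the hypothesis is Lemma~\ref{lem:lln}. Thus $\delta_N\to\mu_t$ in mean square, and in particular in law. By the same lemma, $d(P_t,\Pi_Nq_t)\to0$. A symmetrized optimal coupling shows that the squared $W_2$-distance from the $k$-particle marginal of $\mu_t^{(N)}$ to $\mu_t^{\otimes k}$ is at most $k\,d(P_t,\Pi_Nq_t)^2$. This is propagation of chaos in Kac's original form.

\begin{rem}
Assumption (A) covers the repulsive potentials $|x|^{-s}$ for $0<s<1$, $-\log|x|$, and $-|x|^s$ for $0<s\le1$, as well as the attractive potentials $|x|^s$ for $s\ge1$. Translation invariance played no role. The proof used only that $\Phi$ is symmetric and locally integrable, and is convex, lsc and bounded from below on $\{x\le y\}$.
\end{rem}

\begin{rem}
As in \cite{BO}, the potential may be regularized in an $N$-dependent way. Suppose that the $N$-particle system is defined by a kernel $\Phi_N$ with the properties just listed, for the same $\kappa$, and that $\Phi_N$ increases to $\Phi$. Then \eqref{eq:product} holds with ``$\le$'', which is all that was used. In Proposition~\ref{prop:lower} one bounds $\Phi_N$ from below by $\Phi_k$ for fixed $k$, and afterwards lets $k\to\infty$ by monotone convergence. The rest of the proof is unchanged.
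\end{rem}

\end{document}
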